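# Exact separation at the optimal scale for information-plus-noise matrices with an arbitrary signal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Loubaton and Vallet proved that a fixed gap in the deterministic spectrum of a Gaussian information-plus-noise matrix asymptotically splits the sample eigenvalues as predicted. We prove a non-asymptotic statement that needs no gap: every ordered singular value is close to its deterministic quantile, for every signal and all dimensions $M\le N$. For Gaussian noise the error is of order $\sqrt{\log M/N}$, with a constant within a factor $\sqrt2$ of the best possible. For independent sub-exponential entries, with arbitrary row and column covariances, it is $O(N^{-1/2}\log^2N)$. Exact separation follows in all gaps down to these scales. The main step is a concentration and universality theorem for every eigenvalue of a Hermitian matrix with independent entries, arbitrary mean and arbitrary variance profile.

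## 1. Introduction

Let $M\le N$ and
$$\Sigma=B+\sigma N^{-1/2}X,$$
where $B$ is a deterministic $M\times N$ matrix and $X$ has independent centered entries of variance one. Eigenvalues $\lambda_k$ and singular values $s_k$ are listed in decreasing order. The letters $C,c$ denote positive universal constants.

Let $\mu_N$ be the deterministic equivalent of the spectral distribution of $\Sigma\Sigma^*$ used in [LV], and let $\nu$ be its image under $x\mapsto\sqrt x$. By [DS], $\nu$ is the limit, as $m\to\infty$ with $M,N,B$ fixed, of the empirical singular value distribution of
$$B\otimes I_m+\sigma(mN)^{-1/2}X^{(m)},\tag{1}$$
where $X^{(m)}$ is an $mM\times mN$ standard complex Gaussian matrix.

For a compactly supported probability measure $\mu$, put
$$q_\mu(u)=\max\{x:\mu([x,\infty))\ge u\},\qquad 0<u\le1.$$
This function is nonincreasing and left-continuous. Weak convergence of measures implies almost everywhere convergence of these functions. Set
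$$\gamma_k=M\int_{(k-1)/M}^{k/M}q_\nu(u)\,du,\qquad \Delta=\sup_{0<u\le1}\big|s_{\lceil Mu\rceil}(\Sigma)-q_\nu(u)\big|.$$
Thus $\max_k|s_k(\Sigma)-\gamma_k|\le\Delta$.

### 1.1 Previous results

*Fixed gaps.* Exact separation was proved in [LV, Theorem 5] for complex Gaussian noise, bounded $\|B\|$, $M/N\to c>0$ and a gap of fixed size. Capitaine [Ca], building on [BS], treated non-Gaussian noise under an additional condition on the columns of $B$. Bai, Hu, Silverstein and Zhou [BHSZ] allowed a noise covariance commuting with $BB^*$. Absence of eigenvalues in gaps is known for more general correlations [ZZXS].

*Regular spectra.* Local laws reach the scale $N^{-2/3+\varepsilon}$ at regular edges, under boundedness and regularity assumptions [AEKS, DY, HHB]. For polynomials in GUE and bounded deterministic matrices, Parraud [Pa] confines the spectrum within $N^{-1/2+\varepsilon}$ of the free spectrum. For Dyson Brownian motion with general initial data, see [AH, HX].

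*Arbitrary signals.* The strongest bounds I know that are uniform in $B$ concern the Hausdorff distance between the random and deterministic spectra. For the present model they give:

- $\sigma N^{-1/4}\log^{3/4}N$ for Gaussian noise, by Bandeira, Cipolloni, Schröder and van Handel [BCSH], building on [BBH];
- $\sigma N^{-1/6}\log^{2/3}N$ for bounded entries, after adding the universality theorem of Brailovskaya and van Handel [BH].

Hausdorff distance does not count eigenvalues. The recent refinement [BKNPW] concerns upper bounds on the norm of a centered Gaussian matrix.

### 1.2 New results

**Theorem A (Gaussian noise).** Let $X$ be standard complex Gaussian ($\beta=2$), or let $X$ be standard real Gaussian and $B$ real ($\beta=1$). For all $M\le N$, all $B$ and all $\theta\in\mathbb R$,
$$\frac1M\sum_{k=1}^M\mathbb E\cosh\Big(\theta\,\frac{\sqrt N}{\sigma}\,(s_k(\Sigma)-\gamma_k)\Big)\le e^{\theta^2/\beta}.$$
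Consequently, for $t\ge0$,
$$\mathbb P\Big(\max_k|s_k(\Sigma)-\gamma_k|\ge\frac{\sigma t}{\sqrt N}\Big)\le2Me^{-\beta t^2/4}.$$

As $M\to\infty$, the maximal error is therefore at most $(2+o(1))\sigma\sqrt{\log M/(\beta N)}$ with probability tending to one. No deterministic centering can replace $2$ by a constant below $\sqrt2$. Indeed, take $B$ diagonal with $B_{kk}=R(M+1-k)$. As $R\to\infty$, first-order perturbation theory gives $s_k(\Sigma)-B_{kk}\to\sigma N^{-1/2}\operatorname{Re}X_{kk}$. These limits are $M$ independent Gaussians of variance $\sigma^2/(\beta N)$.

The next theorem allows correlated noise:
$$\Sigma=B+\sigma N^{-1/2}PXQ,$$
where $P,Q$ are arbitrary deterministic square matrices of norm at most one. Here $\nu$ is defined by (1), with $X^{(m)}$ replaced by $(P\otimes I_m)X^{(m)}(Q\otimes I_m)$.

**Theorem B (general noise).** Suppose that $\mathbb E|X_{ij}|^4\le\kappa^2$ and that $\mathbb EX_{ij}^2$ does not depend on $i,j$; the latter is automatic for real entries. Let $L\ge1$ satisfy $\mathbb E|X_{ij}|^2\mathbf 1_{|X_{ij}|>L}\le1/(4N)$ for all $i,j$. Then, for $\ell\ge\log(eN)$,
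$$\mathbb P\Big(\Delta>\frac{C\sigma}{\sqrt N}(L\ell+\kappa\ell^2)\Big)\le e^{-\ell}+\mathbb P\big(\max_{i,j}|X_{ij}|>L\big).$$
Moreover, if $X$ is the upper-left corner of an infinite i.i.d. array with finite fourth moment and $\sigma$ is fixed, then $\Delta\to0$ almost surely as $N\to\infty$, for arbitrary sequences $M\le N$, $B$, $P$, $Q$.

For uniformly sub-exponential entries, take $L$ and $\ell$ of order $\log N$. This gives $\Delta=O(\sigma N^{-1/2}\log^2N)$ with probability $1-N^{-D}$, for any fixed $D$. The exponent $1/2$ is optimal by the example above.

**Corollary C (exact separation).** On the event $\Delta\le\varepsilon$, simultaneously for all $x>0$ with $\operatorname{dist}(x,\operatorname{supp}\nu)>\varepsilon$, the number $x$ is not a singular value of $\Sigma$ and
$$\#\{k:s_k(\Sigma)>x\}=M\nu((x,\infty)).$$
If $P$ and $Q$ are identities, the same holds on the event $\max_k|s_k(\Sigma)-\gamma_k|\le\varepsilon$. In that case the count equals $\#\{k:\lambda_k(BB^*)>w_N(x^2)\}$, where $w_N$ is the function defined in [LV].

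Theorem A with fixed $\varepsilon$ recovers [LV, Theorem 5], with an exponentially small failure probability.

Theorem B follows from a result on Hermitian matrices. Call an $n\times n$ Hermitian random matrix $W$ an *$(L,\kappa)$-noise* if its entries $W_{ij}$, $i\le j$, are independent and centered, and
$$|W_{ij}|\le L,\qquad \mathbb E|W_{ij}|^4\le\kappa^2\,\mathbb E|W_{ij}|^2.$$
The choice $\kappa=L$ is always valid, so we assume $\kappa\le L$. The *profile* of $W$ is the pair $(S,\tilde S)$, where
$$S_{ij}=\mathbb E|W_{ij}|^2,\qquad \tilde S_{ij}=\mathbf 1_{i\ne j}\,\mathbb EW_{ij}^2.$$
By Cauchy–Schwarz, $S_{ij}\le\kappa^2$ and $\mathbb E|W_{ij}|^3\le\kappa S_{ij}$. Define
$$\|Y\|_\star=\inf\Big\{\sum_a\|u_a\|_\infty\|w_a\|_\infty:\ Y=\sum_au_aw_a^{\mathsf T}\Big\},\qquad \varsigma^2=\|S\|_\star+\|\tilde S\|_\star.$$

Let $H=A+KWK^*$, with $A$ Hermitian and $\|K\|\le1$, both deterministic. Let $W^{(m)}$ be the Gaussian Hermitian matrix with independent centered entries and profile $(S\otimes m^{-1}\mathbf 1\mathbf 1^{\mathsf T},0)$. The deterministic equivalent $\mu$ of $H$ is the limiting spectral distribution of
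$$H^{(m)}=A\otimes I_m+(K\otimes I_m)W^{(m)}(K\otimes I_m)^*.$$
This limit exists by Voiculescu's asymptotic freeness theorem, and it is the measure given by the usual matrix Dyson equation [MS, Chapter 9].

**Theorem D.** Let $W$ be an $(L,\kappa)$-noise, let $\ell_n=\log(en)$, and let $\ell\ge\ell_n$.

1. With probability at least $1-e^{-\ell}$,
$$\max_k|\lambda_k(A+W)-\mathbb E\lambda_k(A+W)|\le C(L\ell+\kappa\ell^2).$$
2. If $W'$ is an $(L,\kappa)$-noise with the same profile, then
$$\max_k|\mathbb E\lambda_k(A+W)-\mathbb E\lambda_k(A+W')|\le C(L\ell_n+\kappa\ell_n^2).$$
3. With probability at least $1-e^{-\ell}$,
$$\sup_{0<u\le1}|\lambda_{\lceil nu\rceil}(A+KWK^*)-q_\mu(u)|\le C(L\ell+\kappa\ell^2+\varsigma\ell^{3/4}).$$

For entries bounded by one, the general concentration bounds for $\lambda_k$, $k\le n/2$, have scale $k$ [AKV] and $\sqrt k$ [Me]. Part 1 gives $\log^2n$ for every $k$.

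Put $\sigma_0^2=\max_i\sum_jS_{ij}$. For independent entries, part 2 replaces the term $L^{1/3}\sigma_0^{2/3}\ell_n^{2/3}$ of [BH] by $\kappa\ell_n^2$, and it applies to each ordered eigenvalue. Grothendieck's inequality gives $\varsigma^2\le C\sigma_0\max_{i,j}S_{ij}^{1/2}$. So for $K=I$, the last term of part 3 is at most the error of [BCSH], up to a constant. For information-plus-noise profiles, $\varsigma=O(1)$.

The optimality claimed here is for bounds uniform in the signal. Local laws remain finer at regular edges, and [BCSH, BH] allow more general dependence. I do not claim that the power $\log^2$ is optimal.

*Credit for methods.* Section 2 builds on the contractivity of Dyson's flow; see [BDLL]. High resolvent moments, complex interpolation of trace bounds and block Gaussian interpolation are used in [BBH, BH]. Smoothed eigenvalues appear in [LLM], and interpolation by mixtures in [KY]. The Schur test in Lemma 4 is a random analogue of a bound in [AEK].

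## 2. Proof of Theorem A

By scaling, take $\sigma=\sqrt N$. Let $X(t)$ be a real or complex matrix Brownian motion with $\mathbb E|X_{ij}(t)|^2=t$. Started from distinct positive values, the singular values of $B+X(t)$ never collide, and by [Br, KO] they satisfy
$$ds_k=\frac{db_k}{\sqrt\beta}+\Big[\frac{N-M+1-1/\beta}{2s_k}+\frac12\sum_{l\ne k}\Big(\frac1{s_k-s_l}+\frac1{s_k+s_l}\Big)\Big]dt,\tag{2}$$
with independent standard Brownian motions $b_k$.

They stay positive unless $\beta=1$ and $M=N$. In that case the first drift term is absent, and (2) holds with $s_M$ given the sign of the determinant. By Tanaka's formula, the unsigned $s_M$ satisfies (2) with an extra nondecreasing term that increases only when $s_M=0$.

Let $y_1>\dots>y_{mM}$ be the singular values of $B\otimes I_m+m^{-1/2}X'(t)$, where $X'$ is an independent complex Brownian motion. We perturb both initial matrices by at most $\epsilon$ in norm, so that each has distinct positive singular values.

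Put $x_\alpha=s_{\lceil\alpha/m\rceil}$, and write $\alpha\sim\alpha'$ if $\lceil\alpha/m\rceil=\lceil\alpha'/m\rceil$. Let $\chi_{\alpha\alpha'}=\beta-1$ if $\alpha\sim\alpha'$, and $\chi_{\alpha\alpha'}=1$ otherwise. By (2), the drifts of $x_\alpha$ and $y_\alpha$ are
$$\frac{N-M}{2x_\alpha}+\frac1{2m}\sum_{\alpha'\not\sim\alpha}\frac1{x_\alpha-x_{\alpha'}}+\frac1{2m}\sum_{\alpha'}\frac{\chi_{\alpha\alpha'}}{x_\alpha+x_{\alpha'}},$$
$$\frac{N-M}{2y_\alpha}+\frac1{2m}\sum_{\alpha'\ne\alpha}\frac1{y_\alpha-y_{\alpha'}}+\frac1{2m}\sum_{\alpha'}\frac1{y_\alpha+y_{\alpha'}}.$$

Set $\delta_\alpha=x_\alpha-y_\alpha$, $\phi(x)=\cosh\theta x$ and $\Phi=m^{-1}\sum_\alpha\phi(\delta_\alpha)$. The function $\phi'$ is odd and nondecreasing. Convexity of $\phi''=\theta^2\phi$ gives
$$\frac{\phi'(a)-\phi'(b)}{a-b}\le\frac{\theta^2}2(\phi(a)+\phi(b)).\tag{3}$$
Apply Itô's formula to $\Phi$ and symmetrize over ordered pairs. There are four kinds of finite-variation terms.

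*Quadratic variation.* This contributes $\theta^2\big(\frac1{2\beta}+\frac1{4m}\big)\Phi$.

*Repulsion from zero.* We have $\phi'(\delta_\alpha)(x_\alpha^{-1}-y_\alpha^{-1})\le0$. The reflection term, when present, is also nonpositive, because $\delta_\alpha<0$ when $x_\alpha=0$.

*Differences.* A pair $\alpha\not\sim\alpha'$ contributes
$$\frac1{4m^2}\big(\phi'(\delta_\alpha)-\phi'(\delta_{\alpha'})\big)\Big(\frac1{x_\alpha-x_{\alpha'}}-\frac1{y_\alpha-y_{\alpha'}}\Big)\le0,$$
because the two denominators have the same sign. If $\alpha\sim\alpha'$, then $y_\alpha-y_{\alpha'}=-(\delta_\alpha-\delta_{\alpha'})$. By (3), these pairs contribute at most $\theta^2\Phi/4$ in total.

*Sums.* Each pair contributes
$$\frac1{4m^2}\big(\phi'(\delta_\alpha)+\phi'(\delta_{\alpha'})\big)\Big(\frac{\chi_{\alpha\alpha'}}{x_\alpha+x_{\alpha'}}-\frac1{y_\alpha+y_{\alpha'}}\Big).$$
This is nonpositive if $\chi_{\alpha\alpha'}=1$. Otherwise $\beta=1$ and $\alpha\sim\alpha'$. The term can then be positive only if $\delta_\alpha+\delta_{\alpha'}<0$, in which case $y_\alpha+y_{\alpha'}\ge|\delta_\alpha+\delta_{\alpha'}|$. By (3) with $a=\delta_\alpha$ and $b=-\delta_{\alpha'}$, the total is at most $(2-\beta)\theta^2\Phi/4$.

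For $\beta=1,2$, these bounds add up to $h\Phi$ with $h=\theta^2\big(\frac1\beta+\frac1{4m}\big)$. Thus $e^{-ht}\Phi(t)$ is a nonnegative local supermartingale, and
$$\mathbb E\Phi(1)\le M\cosh(2\theta\epsilon)\,e^h.$$
Let $\epsilon\to0$ and then $m\to\infty$. By (1) and Fatou's lemma,
$$\mathbb E\int_0^1\phi\big(s_{\lceil Mu\rceil}(\Sigma)-q_\nu(u)\big)\,du\le e^{\theta^2/\beta}.$$
Jensen's inequality on each interval $((k-1)/M,k/M]$ proves the first claim. Markov's inequality with $\theta=\beta t/2$ proves the second. ∎

## 3. A smoothed counting function

Fix $\eta>0$ and an integer $p\ge C_1\ell_n$, where $C_1$ is a sufficiently large universal constant. Define
$$\varphi(x)=(1+x^2/\eta^2)^{-p},\qquad f(x)=\int_{-\infty}^x\varphi,\qquad\omega=f(\infty),$$
$$F(H,E)=\operatorname{Tr}f(H-E),\qquad Z(H,E)=\operatorname{Tr}\varphi(H-E)=-\partial_EF,\qquad\tilde Z=Z+10^{-p}.$$

Since $\varphi\ge e^{-1}$ on $[-\eta/\sqrt p,\eta/\sqrt p]$, we have $\omega\ge\eta/(2\sqrt p)$. Also $f(-3\eta)\le10^{1-p}\eta/3\le e^{-p}\omega$. Therefore
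$$\begin{aligned}\lambda_k(H)\ge E+3\eta&\ \Longrightarrow\ F(H,E)\ge\omega(k-ne^{-p}),\\ \lambda_k(H)\le E-3\eta&\ \Longrightarrow\ F(H,E)\le\omega(k-1+ne^{-p}).\end{aligned}\tag{4}$$

**Lemma 1 (transport).** Let $H_t$, $0\le t\le1$, be random $n\times n$ Hermitian matrices. Suppose that $\bar F_t(E)=\mathbb EF(H_t,E)$ is $C^1$ in $(t,E)$ and that, for some $v\le p^2\eta$,
$$|\partial_t\bar F_t(E)|\le v\,\mathbb E\tilde Z(H_t,E)\qquad\text{for all }t,E.$$
Suppose that, for $j=0,1$ and deterministic numbers $a_{j,k}$, we have $\max_k|\lambda_k(H_j)-a_{j,k}|\le r$ with probability at least $1-e^{-p}$. Then $|a_{0,k}-a_{1,k}|\le v+2r+6\eta$ for all $k$.

*Proof.* We have $\frac d{dt}\bar F_t(E+vt)\le v10^{-p}\le\omega/4$. Take $E=a_{0,k}+r+3\eta$. By (4) and $0\le F\le n\omega$,
$$\bar F_1(E+v)\le\bar F_0(E)+\omega/4\le\omega\big(k-\tfrac34+2ne^{-p}\big).$$
If $a_{1,k}>E+v+r+3\eta$, then (4) also gives $\bar F_1(E+v)\ge\omega(k-2ne^{-p})$, a contradiction. Reverse time for the other inequality. ∎

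We next expand $F$. Put $G=(H-E-i\eta)^{-1}$ and $R=\eta|G|$. Then $0<R\le I$ and $\varphi(H-E)=R^{2p}=(\eta G)^p(\eta G^*)^p$.

A *monomial of degree $d$* is a matrix $T=(\eta G)^a(\eta G^*)^b$ with $a+b=d\ge1$. It equals $UR^d$ for a unitary function $U$ of $H$.

For Hermitian $V$ with $\|V\|<\eta$, write
$$F(H+V,E)-F(H,E)=\int_0^1\operatorname{Tr}[\varphi(H+tV-E)V]\,dt.$$
Expanding each of the $2p$ resolvents in a Neumann series gives
$$F(H+V,E)-F(H,E)=\sum_{r\ge1}\frac{(-1/\eta)^{r-1}}r\sum_{\mathcal W_r}\operatorname{Tr}(T_1V\cdots T_rV).\tag{5}$$
Here $\mathcal W_r$ is a list of $\binom{2p+r-2}{r-1}\le(2p)^{r-1}$ tuples of monomials. In each tuple the degrees satisfy $\sum_l(d_l-1)=2p-1$.

If monomials $T_l$ have total degree $d\ge2p$ and $\|D_l\|\le1$, Hölder's inequality with Schatten exponents $d/d_l$ gives
$$|\operatorname{Tr}(T_1D_1\cdots T_rD_r)|\le\operatorname{Tr}R^d\le Z.\tag{6}$$

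## 4. The main estimate

In Sections 4 and 5, $H=A+W$, where $W$ is an $(L,\kappa)$-noise with zero diagonal. We take
$$\eta=C_0Lp,$$
with $C_0$ a sufficiently large universal constant.

Call $(H,E)$ *good* if
$$\sum_jS_{ij}\operatorname{Im}G_{jj}\le27\operatorname{Im}(-1/G_{ii})\qquad\text{for all }i.\tag{7}$$
This one-sided inequality takes the place of a local law. It needs no assumption on $A$ or $S$.

**Lemma 2.** For any fixed interval $J$ of length $2nL$, with probability at least $1-e^{-p^2}$, the pair $(H,E)$ is good for all $E\in J$.

*Proof.* Fix $E$ and $i$. Let $h$ be the $i$th column of $H$ without its $i$th entry. Let $G^{(i)}$ be the resolvent of the corresponding minor, and put $Y=\operatorname{Im}G^{(i)}$, so that $0\le Y\le\eta^{-1}I$. Schur's formula gives
$$\operatorname{Im}(-1/G_{ii})=\eta+\psi^2,\qquad\psi=\|Y^{1/2}h\|.$$

Condition on the minor. Then $\mathbb E\psi^2\ge\sum_{j\ne i}S_{ij}Y_{jj}$. Moreover, $\psi$ is a convex $\eta^{-1/2}$-Lipschitz function of independent variables bounded by $L$. Talagrand's convex concentration inequality (see [Me, Corollary 4]) gives
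$$\mathbb P(|\psi-\mathbb E\psi|>t)\le Ce^{-c\eta t^2/L^2},\qquad \operatorname{Var}\psi\le CL^2/\eta.$$
Take $t=\sqrt\eta$. Outside an event of probability $Ce^{-c\eta^2/L^2}$,
$$\sum_{j\ne i}S_{ij}Y_{jj}\le2\psi^2+2\eta+CL^2/\eta.$$

Next, $G_{jj}-G^{(i)}_{jj}=G_{ji}G_{ij}/G_{ii}$. The identity $GG^*=G^*G=\eta^{-1}\operatorname{Im}G$ gives $\sum_j|G_{ji}G_{ij}|\le|G_{ii}|/\eta$. So replacing $Y_{jj}$ by $\operatorname{Im}G_{jj}$ changes the sum by at most $L^2/\eta$. This proves the inequality in (7) with constant $3$.

Each side of (7) is a nonnegative harmonic function of $E+i\eta$ in the upper half-plane. By Harnack's inequality, each changes by a factor at most $3$ when $E$ moves by at most $\eta/2$. Take a union bound over $i$ and an $\eta/2$-net of $J$. The failure probability is at most $Cn^2e^{-cC_0^2p^2}\le e^{-p^2}$. ∎

Put
$$g_i=\eta|G_{ii}|,\qquad y_i=(R^2)_{ii}=\eta\operatorname{Im}G_{ii},\qquad\pi_i=(R^{2p})_{ii}.$$
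Then $g_i^2\le y_i\le g_i\le1$ and $\sum_i\pi_i=Z$. Condition (7) becomes
$$\sum_jS_{ij}y_j\le27\eta^2y_i/g_i^2.\tag{8}$$

**Lemma 3.** Let $T$ be a monomial of degree $d\le2p$, and put $\theta=(d-2)_+/(2p-2)$. There are numbers $a_{ij}\in[0,1]$ such that, with the convention $0^0=1$,
$$|T_{ij}|\le a_{ij}^{1-\theta}(\pi_i\pi_j)^{\theta/2},\qquad a_{ii}\le g_i,\qquad\sum_ja_{ij}^2\le y_i,\qquad\sum_ja_{ji}^2\le y_i.$$

*Proof.* For $d\le2$, take $a_{ij}=|T_{ij}|$. For $d=2p$, take $a_{ij}=0$ and use Cauchy–Schwarz.

Otherwise, write $T=UR^d$ and set $T(\zeta)=UR^{2+(2p-2)\zeta}$ on the strip $0\le\operatorname{Re}\zeta\le1$, so that $T(\theta)=T$. On $\operatorname{Re}\zeta=1$ we have $|T(\zeta)_{ij}|\le\sqrt{\pi_i\pi_j}$. On $\operatorname{Re}\zeta=0$ we have $|T(\zeta)_{ii}|\le y_i\le g_i$, and the $i$th row and column both have squared norm $(R^4)_{ii}\le y_i$.

The function $\log|T(\zeta)_{ij}|$ is subharmonic and bounded above. Harmonic measure at $\theta$ gives mass $1-\theta$ to the line $\operatorname{Re}\zeta=0$. Let $\varrho$ be its normalized restriction to that line. By Jensen's inequality, the numbers $a_{ij}=\big(\int|T(\zeta)_{ij}|^2\,d\varrho\big)^{1/2}$ have all the required properties. ∎

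For $e=(i,j)$ with $i<j$, let $V_e(x)=xe_ie_j^*+\bar xe_je_i^*$ and $S_e=S_{ij}$. With $V=V_e(x)$, the $r$th term of (5) is a homogeneous polynomial of degree $r$ in $x,\bar x$. Let $c_{e,r}$ be the sum of the absolute values of its coefficients, and put
$$\tau_e=\sum_{r\ge3}(2L)^{r-3}c_{e,r}.$$

**Lemma 4.** We always have $c_{e,1}\le CZ$, $c_{e,2}\le CZ/L$ and $\tau_e\le CZ/L^2$. If $(H,E)$ is good, then
$$\sum_eS_ec_{e,1}^2\le C\kappa^2Z^2,\qquad\sum_eS_ec_{e,2}^2\le Cp^2\tilde Z^2,\qquad\sum_eS_e\tau_e\le Cp^2\tilde Z.\tag{9}$$

*Proof.* Each trace in (5) expands into $2^r$ terms. Their coefficients are products $\prod_l(T_l)_{u_lv_l}$ with $u_l,v_l\in\{i,j\}$. By (6), each product has modulus at most $Z$. Hence $c_{e,r}\le2(4p/\eta)^{r-1}Z$, which gives the unconditional bounds. Also $c_{e,1}\le2\sqrt{\pi_i\pi_j}$, which gives the first bound in (9).

Fix a tuple in $\mathcal W_r$ and one of its $2^r$ index patterns, and let $\Pi_e$ be the corresponding product. The index $i$ occurs exactly $r$ times in it. So there are equally many factors of type $ii$ and of type $jj$.

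Apply Lemma 3 to each factor, with exponents $\theta_l$. Since $\sum_l(d_l-1)=2p-1$, the sum $\Theta=\sum_l\theta_l$ satisfies
$$0\le1-\Theta\le\frac{r-1}{2p-2}.$$
Write $a_l$ for the number $a_{u_lv_l}$ associated with $T_l$, and put
$$b_{e,l}=\sqrt{\pi_{u_l}\pi_{v_l}}\prod_{l'\ne l}a_{l'}.$$
Then
$$|\Pi_e|\le\Big(\prod_la_l\Big)^{1-\Theta}\prod_lb_{e,l}^{\theta_l}\le\prod_lb_{e,l}^{\theta_l}.\tag{10}$$

**The case $r\ge3$.** We claim that
$$\sum_eS_eb_{e,l}\le27\eta^2Z.\tag{11}$$
We may discard factors $a_{l'}\le1$, and we use $S_{ij}\le\eta^2$. Up to exchanging $i$ and $j$ and transposing the arrays $a$, there are four cases.

(a) *Factor $l$ is off-diagonal and some other factor is diagonal.* Both diagonal types then occur, so $b_{e,l}\le g_ig_j\sqrt{\pi_i\pi_j}$. By (8), the positive vector $h_i=y_i/g_i$ satisfies
$$\sum_jg_iS_{ij}g_jh_j\le27\eta^2h_i.$$
By Schur's test, the symmetric matrix $(g_iS_{ij}g_j)$ has norm at most $27\eta^2$. Evaluating its quadratic form at $(\sqrt{\pi_i})$ gives (11).

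(b) *All factors are off-diagonal.* Then $b_{e,l}\le a_{ij}a'_{ij}\sqrt{\pi_i\pi_j}$ for two arrays from Lemma 3. The matrix $(S_{ij}a_{ij}a'_{ij})$ has row and column sums at most $\eta^2$, so its norm is at most $\eta^2$.

(c) *Factor $l$ has type $ii$ and some factor is off-diagonal.* Then $b_{e,l}\le\pi_ig_ja_{ij}$. By Cauchy–Schwarz and (8),
$$\sum_jS_{ij}g_ja_{ij}\le\Big(\sum_jS_{ij}y_j\Big)^{1/2}(\eta^2y_i)^{1/2}\le\sqrt{27}\,\eta^2y_i/g_i\le27\eta^2.$$

(d) *Factor $l$ has type $ii$ and all factors are diagonal.* Then $r\ge4$ and $b_{e,l}\le\pi_ig_ig_j^2$. By (8),
$$g_i\sum_jS_{ij}g_j^2\le27\eta^2y_i/g_i\le27\eta^2.$$

This proves (11). Now use (10), Hölder's inequality and $\sum_eS_e\le n^2\eta^2$:
$$\sum_eS_e|\Pi_e|\le27\eta^2\tilde Z\,(n^2/\tilde Z)^{1-\Theta}\le27\eta^2\tilde Z\,(n^210^p)^{\frac{r-1}{2p-2}}\le C^r\eta^2\tilde Z.$$
Summing over tuples and patterns gives
$$\sum_eS_ec_{e,r}\le C^r(p/\eta)^{r-3}p^2\tilde Z,$$
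with $C$ independent of $C_0$. Since $Lp/\eta=1/C_0$, summing over $r$ proves the third bound in (9) when $C_0$ is large.

**The case $r=2$.** Up to symmetry, either $b_{e,l}\le\sqrt{\pi_i\pi_j}$ or $b_{e,l}\le\pi_ig_j$. In the first case, $\sum_eS_eb_{e,l}^2\le\eta^2Z^2$. For the second, note that
$$\pi_i\le\|R\|^{2p-2}y_i\le Z^{1-1/p}y_i\le10\tilde Zy_i.$$
By (8) and $y_i\le g_i$,
$$\sum_eS_eb_{e,l}^2\le27\eta^2\sum_i\pi_i^2/y_i\le270\eta^2\tilde Z^2.$$
The same Hölder argument gives
$$\sum_eS_e|\Pi_e|^2\le C\eta^2\tilde Z^2(n^2100^p)^{1/(2p-2)}\le C\eta^2\tilde Z^2.$$
Finally, $c_{e,2}$ is at most $\eta^{-1}$ times a sum of $8p$ terms $|\Pi_e|$. The triangle inequality in weighted $\ell^2$ gives the second bound in (9). ∎

## 5. Proof of Theorem D, parts 1 and 2

Deleting the diagonal of $W$ moves each eigenvalue by at most $L$. We may therefore work in the setting of Section 4.

### Concentration

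Take $p=\lceil C_1\ell\rceil$ and fix $k$. Define $\Lambda(H)$ as the unique solution of
$$F(H,\Lambda)=(k-\tfrac12)\omega.$$
By (4), $|\Lambda(H)-\lambda_k(H)|\le3\eta$. Hence $Z\ge10^{-p}$ and $\tilde Z\le2Z$ at $(H,\Lambda(H))$. Weyl's inequality gives $|\Lambda(H)-\Lambda(H')|\le\|H-H'\|$. In particular $|\Lambda(H)-\Lambda(A)|\le nL$. By Lemma 2, $(H,\Lambda(H))$ is good with probability at least $1-e^{-p^2}$. Below, $Z$, $c_{e,r}$ and $\tau_e$ are evaluated at this pair.

Let $H'=H+V_e(x)$ with $|x|\le2L$, and write $\Lambda=\Lambda(H)$ and $\Lambda'=\Lambda(H')$. Since $|(\log\varphi)'|\le p/\eta$, we have $Z(H',E)\ge e^{-4Lp/\eta}Z\ge Z/2$ for $E$ between $\Lambda$ and $\Lambda'$. Since $F(H',\Lambda')=F(H,\Lambda)$, it follows that
$$\tfrac12Z|\Lambda'-\Lambda|\le|F(H',\Lambda)-F(H,\Lambda)|\le c_{e,1}|x|+c_{e,2}|x|^2+\tau_e|x|^3.$$
Using $\tau_e|x|^2\le CZ$, we get
$$(\Lambda'-\Lambda)^2\le C\frac{c_{e,1}^2}{Z^2}|x|^2+C\Big(\frac{c_{e,2}^2}{Z^2}+\frac{\tau_e}Z\Big)|x|^4.\tag{12}$$

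Now let $H'$ be obtained by replacing $W_e$ with an independent copy $\xi$. Let $\mathbb E_e$ denote expectation over $W_e$ and $\xi$. By exchangeability,
$$\mathbb E_e(\Lambda'-\Lambda)^2\le2\,\mathbb E_e\big[(\Lambda'-\Lambda)^2\mathbf 1_{|W_e|\le|\xi|}\big].$$
On this event $|x|\le2|\xi|$, and $\xi$ is independent of $H$. So (12) gives
$$\mathbb E_e(\Lambda'-\Lambda)^2\le\mathbb E_eU_e,\qquad U_e=CS_e\Big(\frac{c_{e,1}^2+\kappa^2c_{e,2}^2}{Z^2}+\frac{\kappa^2\tau_e}Z\Big).$$
By Lemma 4, $\sum_eU_e\le C\kappa^2p^2$ on the good event, and $\sum_eU_e\le Cn^2\kappa^2$ always. Thus
$$\Big\|\sum_eU_e\Big\|_{L^p}\le C\kappa^2p^2+Cn^2\kappa^2e^{-p}\le C\kappa^2p^2.$$

Reveal the entries one at a time, with filtration $(\mathcal F_e)$. The Doob martingale of $\Lambda$ has increments bounded by $2L$. Its predictable quadratic variation satisfies $\mathcal V\le\sum_e\mathbb E[U_e\mid\mathcal F_{e-1}]$. The dual form of Doob's maximal inequality gives
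$$\|\mathcal V\|_{L^p}\le p\Big\|\sum_eU_e\Big\|_{L^p}\le C\kappa^2p^3.$$
Hence $\mathbb P(\mathcal V>v_0)\le e^{-2p}$ for some $v_0=C\kappa^2p^3$. Freedman's inequality [Fr] states that
$$\mathbb P(|\Lambda-\mathbb E\Lambda|>t,\ \mathcal V\le v_0)\le2\exp\Big(-\frac{t^2}{2v_0+4Lt/3}\Big).$$
Take $t=C(Lp+\kappa p^2)$, so that the right side is at most $2e^{-2p}$. A union bound over $k$, together with $|\Lambda-\lambda_k|\le3\eta$, gives
$$\mathbb P\Big(\max_k|\lambda_k(H)-\mathbb E\lambda_k(H)|>C(Lp+\kappa p^2)\Big)\le3ne^{-2p}\le e^{-p}.\tag{13}$$
This proves part 1.

### Universality

Take $p=\lceil C_1\ell_n\rceil$. Let $W_t$ have independent entries, each with the law of $W_e$ with probability $t$ and the law of $W'_e$ otherwise. This is an $(L,\kappa)$-noise with the same profile. Put $H_t=A+W_t$. Differentiating the product measure gives
$$\partial_t\mathbb EF(H_t,E)=\sum_e\mathbb E\big[F(H_t+V_e(\xi_e-w_e),E)-F(H_t+V_e(\xi'_e-w_e),E)\big].$$
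Here $w_e=(W_t)_e$, and $\xi_e,\xi'_e$ are copies of $W_e,W'_e$ independent of $H_t$.

Condition on $H_t$ and use (5). A monomial of degree $r$ in $\xi_e-w_e$ and its conjugate expands into $2^r$ terms. Those of degree at most two in $\xi_e,\bar\xi_e$ cancel in expectation against the corresponding terms for $\xi'_e$. Each remaining term has expected modulus at most $\kappa S_eL^{r-3}$. By Lemmas 2 and 4,
$$|\partial_t\mathbb EF|\le16\kappa\,\mathbb E\sum_eS_e\tau_e\le C\kappa\big(p^2\,\mathbb E\tilde Z+n^3e^{-p^2}\big)\le C\kappa p^2\,\mathbb E\tilde Z.$$
Apply Lemma 1 with $v=C\kappa p^2$ and the concentration bound (13). This proves part 2. ∎

## 6. Proof of Theorem D, part 3

We may assume $\varsigma>0$. In Steps 1–4 we take $K=I$.

### Step 1: Gaussian entries

Let $W^g$ be Gaussian with profile $(S,\tilde S)$. Each entry has the form $ag+a'g'$, with $g,g'$ independent standard real Gaussians and $|a|^2+|a'|^2=S_{ij}$. Truncate all these Gaussians at $C\sqrt{\ell_n}$ and restore their variances.

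The result is a $(C\kappa\sqrt{\ell_n},C\kappa)$-noise with the same profile. Its expected Hilbert–Schmidt distance from $W^g$ is at most $\kappa$. Part 2 therefore gives
$$\max_k|\mathbb E\lambda_k(A+W)-\mathbb E\lambda_k(A+W^g)|\le C(L\ell_n+\kappa\ell_n^2).\tag{14}$$

For the next two steps, use Section 3 with
$$p=\lceil C_1\ell_{2n}\rceil,\qquad\eta=\varsigma p^{3/4}.$$
All Gaussian matrices in these steps have entry variances at most $\varsigma^2$. Each eigenvalue is 1-Lipschitz in Hilbert–Schmidt norm. By Gaussian concentration, with probability at least $1-e^{-2p}$, all eigenvalues are within $C\varsigma\sqrt p$ of their means.

Suppose $H_t$ is Gaussian with constant mean and a profile $(S_t,\tilde S_t)$ that is affine in $t$. Gaussian integration by parts and the quadratic term of (5) give
$$\partial_t\mathbb EF=-\frac1{2\eta}\sum_{\mathcal W_2}\mathbb E\sum_{i,j}\Big[(\partial_tS_t)_{ij}(T_1)_{ii}(T_2)_{jj}+(\partial_t\tilde S_t)_{ij}(T_1)_{ji}(T_2)_{ji}\Big].\tag{15}$$

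### Step 2: removing $\tilde S$

Use the profile $(S,t\tilde S)$. Write $D_u=\operatorname{diag}(u)$. Transposition preserves singular values, so the proof of (6) gives
$$\Big|\sum_{i,j}u_iw_j(T_1)_{ji}(T_2)_{ji}\Big|=|\operatorname{Tr}(D_wT_1D_uT_2^{\mathsf T})|\le\|u\|_\infty\|w\|_\infty Z.$$
Thus $|\partial_t\mathbb EF|\le p\varsigma^2\eta^{-1}\mathbb EZ$. By Lemma 1,
$$\max_k|\mathbb E\lambda_k(A+W^g)-\mathbb E\lambda_k(H^{(1)})|\le C\varsigma\ell_n^{3/4}.\tag{16}$$

### Step 3: doubling

Let $\mathbf s=(1,-1)^{\mathsf T}$. Let $H_t$ be Gaussian with mean $A\otimes I_2$ and profile $(S_t,0)$, where
$$S_t=S\otimes\tfrac12\big(\mathbf 1\mathbf 1^{\mathsf T}+(1-t)\mathbf s\mathbf s^{\mathsf T}\big).$$
Then $\|S_t\|_\star\le\varsigma^2$. The matrix $H_0$ is a direct sum of two independent copies of $H^{(1)}$, and $H_1$ has the law of $H^{(2)}$.

Decompose $S$ into rank-one matrices in (15). This gives
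$$|\partial_t\mathbb EF|\le\frac{p\varsigma^2}\eta\,\sup\big|\mathbb E[\operatorname{Tr}(DT_1)\operatorname{Tr}(D'T_2)]\big|.\tag{17}$$
The supremum is over $\mathcal W_2$ and over contractions $D,D'$ of the form $D_u\otimes\operatorname{diag}(1,-1)$. Exchanging the two copies preserves the law of $H_t$ and changes the sign of $D$. So both traces have mean zero.

We use the Gaussian covariance identity
$$\mathbb E[\Psi_1\Psi_2]-\mathbb E\Psi_1\,\mathbb E\Psi_2=\int_0^1\mathbb E\big[\partial_V\Psi_1(H_t)\,\partial_V\Psi_2(H_t^\rho)\big]\,d\rho.$$
Here $H_t^\rho$ is a $\rho$-correlated copy of $H_t$, and $V$ is an independent copy of $H_t-\mathbb EH_t$.

The directional derivative of $\operatorname{Tr}(DT_1)$ is a sum of $d_1\le2p$ terms $-\eta^{-1}\operatorname{Tr}(Y_1V)$. In each, $Y_1=T_1''DT_1'$ for two monomials of total degree $d_1+1$. The same holds for the second trace, with $Y_2=T_2''D'T_2'$ evaluated at $H_t^\rho$. Averaging over $V$ gives
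$$\big|\mathbb E_V[\operatorname{Tr}(Y_1V)\operatorname{Tr}(Y_2V)]\big|=\Big|\sum_{a,b}(S_t)_{ab}(Y_1)_{ab}(Y_2)_{ba}\Big|\le\varsigma^2\sup_{\|u\|_\infty,\|w\|_\infty\le1}|\operatorname{Tr}(D_uY_1D_wY_2)|.$$
The last trace contains four monomials of total degree $2p+3$, separated by contractions. By Hölder's inequality, it is at most $Z(H_t,E)^\alpha Z(H_t^\rho,E)^{1-\alpha}$ with $\alpha=(d_1+1)/(2p+3)$. The expectation of this product is at most $\mathbb EZ(H_t,E)$. So (17) gives
$$|\partial_t\mathbb EF|\le4p^3\varsigma^4\eta^{-3}\,\mathbb EZ=4\eta\,\mathbb EZ.$$

With probability at least $1-e^{-p}$, every $\lambda_k(H_0)$ is within $C\varsigma\sqrt p$ of $\mathbb E\lambda_{\lceil k/2\rceil}(H^{(1)})$. Lemma 1 therefore yields
$$\max_{k\le2n}\big|\mathbb E\lambda_k(H^{(2)})-\mathbb E\lambda_{\lceil k/2\rceil}(H^{(1)})\big|\le C\varsigma\ell_n^{3/4}.\tag{18}$$

### Step 4: iteration

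Put $q_j(u)=\mathbb E\lambda_{\lceil2^jnu\rceil}(H^{(2^j)})$. The variance profile of $H^{(2^j)}$ has $\star$-norm at most $2^{-j}\varsigma^2$. Applying (18) to this matrix gives
$$\|q_{j+1}-q_j\|_\infty\le C\varsigma2^{-j/2}(\ell_n+j)^{3/4}.$$
Thus $q_j$ converges uniformly to a left-continuous function within $C\varsigma\ell_n^{3/4}$ of $q_0$.

By Gaussian concentration, the empirical quantile function of $H^{(2^j)}$ differs from $q_j$ by $o(1)$, uniformly and in probability. The limit therefore equals $q_\mu$ almost everywhere, and hence everywhere by left-continuity. Together with (14), (16) and part 1, this proves part 3 for $K=I$.

### Step 5: general $K$

Suppose first that $K$ is invertible. Put $A_E=K^{-1}(A-E)(K^*)^{-1}$, so that $H-E=K(A_E+W)K^*$. Ostrowski's theorem [HJ, Theorem 4.5.9] gives
$$\lambda_k(H)-E=\vartheta_k\,\lambda_k(A_E+W),\qquad\|K^{-1}\|^{-2}\le\vartheta_k\le1.\tag{19}$$

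Let $q^E$ be the deterministic quantile function of $A_E+W$. Apply (19) to $H^{(m)}$ and let $m\to\infty$. This gives
$$|q^E(u)|\le\|K^{-1}\|^2\,|q_\mu(u)-E|$$
for almost every $u$, and hence for every $u$ by left-continuity.

Fix $u$ and choose $E=q_\mu(u)$. Then $q^E(u)=0$, and (19) gives
$$|\lambda_{\lceil nu\rceil}(H)-q_\mu(u)|\le|\lambda_{\lceil nu\rceil}(A_E+W)-q^E(u)|.$$
The case $K=I$ bounds the right side, since that bound is uniform in the mean.

By monotonicity of $q_\mu$, it suffices to control $u=k/n$ and the limits $u\downarrow(k-1)/n$. The probability bound passes to these limits by Fatou's lemma. Use $3\ell$ in place of $\ell$ and take a union bound over these $2n$ events.

For singular $K$, approximate it by invertible contractions. The eigenvalues of $H$ converge by Weyl's inequality. The functions $q_\mu$ converge uniformly for the same reason, since $\|W^{(m)}\|$ is bounded in probability. The bound passes to the limit. ∎

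## 7. Proofs of Theorem B and Corollary C

**Proof of Theorem B.** By scaling, take $\sigma=\sqrt N$ for the first assertion. The variable $X_{ij}\mathbf 1_{|X_{ij}|\le L}$ has mean of modulus at most $1/(4N)$ and variance in $[1-\frac1{2N},1]$. Let $\hat X_{ij}$ be its standardization. Then
$$|\hat X_{ij}|\le3L,\qquad\mathbb E|\hat X_{ij}|^4\le64\kappa^2,\qquad|\mathbb E\hat X_{ij}^2-\mathbb EX_{ij}^2|\le C/N.$$
On the event $\max_{i,j}|X_{ij}|\le L$, each entry of $X-\hat X$ is at most $CL/N$ in modulus. So $\|X-\hat X\|\le CL$ on this event.

Apply part 3 of Theorem D, with $n=M+N$ and $2\ell$ in place of $\ell$, to
$$A=\begin{pmatrix}0&B\\B^*&0\end{pmatrix},\qquad W=\begin{pmatrix}0&\hat X\\\hat X^*&0\end{pmatrix},\qquad K=\begin{pmatrix}P&0\\0&Q^*\end{pmatrix}.$$
The matrix $S$ consists of two constant blocks, so $\|S\|_\star\le2$. The matrix $\tilde S$ has the same form, up to entries of size $C/N$. Decomposing into rows shows that $\|Y\|_\star\le n\max_{i,j}|Y_{ij}|$ for every $Y$. Hence $\varsigma\le C$.

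The top $M$ eigenvalues of $A+KWK^*$ are the singular values of $B+P\hat XQ$, and $q_\nu(u)=q_\mu(uM/n)$. Since $\kappa\ge1$, the first assertion follows.

For the second assertion, keep $\sigma$ fixed, truncate at a fixed large level $L$, and standardize. The resulting entries $\hat X_{ij}$ are bounded. The first assertion with $\ell=3\log(eN)$ and the Borel–Cantelli lemma show that the corresponding error tends to zero almost surely.

The entries of $X-\hat X$ are i.i.d. and centered, with finite fourth moment and a variance $\epsilon_L$ that tends to zero as $L\to\infty$. By [YBK], an $N\times N$ corner of a real centered i.i.d. array with variance $v$ and finite fourth moment has norm $(2\sqrt v+o(1))\sqrt N$ almost surely. Apply this to the real and imaginary parts. Weyl's inequality gives $\limsup_N\Delta\le4\sigma\sqrt{\epsilon_L}$ almost surely. Let $L\to\infty$ along the integers. ∎

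**Proof of Corollary C.** Put $u_0=\nu((x,\infty))$. The function $q_\nu$ takes values in $\operatorname{supp}\nu$. Hence $q_\nu(u)>x+\varepsilon$ for $u\le u_0$, and $q_\nu(u)<x-\varepsilon$ for $u>u_0$.

If $\Delta\le\varepsilon$, it follows that $s_{\lceil Mu\rceil}>x$ for $u\le u_0$ and $s_{\lceil Mu\rceil}<x$ for $u>u_0$. This forces $Mu_0$ to be an integer and proves the first claim.

When $P$ and $Q$ are identities, the deterministic mass formula
$$M\mu_N((y,\infty))=\#\{k:\lambda_k(BB^*)>w_N(y)\},\qquad y\notin\operatorname{supp}\mu_N,$$
is proved in [LV, Section 3.2], and for arbitrary $B$ in [Ca, Theorem 1.3(B),(D)]. So $r=Mu_0$ is the stated integer. We then have $\gamma_k>x+\varepsilon$ for $k\le r$ and $\gamma_k<x-\varepsilon$ for $k>r$, which proves the second claim. ∎
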